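\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\dist}{dist}

\title{Short proofs for the $\la$-Cantor set with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E_\la$, $0<\la<1$, be the attractor of $\{x/3,(x+\la)/3,(x+2)/3\}$. Dajani, Kong and Yao proved that $E_\la$ is totally self-similar exactly when $\la=1-3^{-m}$ for a positive integer $m$. We give a short, self-contained proof, in which one contraction inequality replaces the arithmetic separation estimate. We also give short proofs of their theorems on the spectrum, the generating iterated function systems and the multiple codings of $E_\la$. In the last of these we correct a dimension formula.

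\medskip\noindent
\emph{Keywords:} overlapping self-similar set; total self-similarity; spectrum; self-embedding; multiple codings.
\end{abstract}

\section{Introduction}

Fix $\la\in(0,1)$ and consider the iterated function system (IFS)
\[
f_d(x)=\frac{x+d}{3},\qquad d\in\Omega:=\{0,\la,2\}.
\]
Its attractor $E=E_\la$ is called the \emph{$\la$-Cantor set}. The convex hull of $E$ is $I=[0,1]$, and the intervals $f_0(I)$ and $f_\la(I)$ overlap. The measure and dimension of these sets were studied by Kenyon \cite{Ken}, Rao and Wen \cite{RW} and Hochman \cite{Hoc}, among others. Here we revisit the four structure theorems of Dajani, Kong and Yao \cite{DKY}.

Let $\Omega^*$ be the set of finite words over $\Omega$. For $\bi=i_1\ldots i_n$ write $|\bi|=n$ and $f_\bi=f_{i_1}\circ\cdots\circ f_{i_n}$; the empty word gives the identity. Following Broomhead, Montaldi and Sidorov \cite{BMS}, we call $E$ \emph{totally self-similar} if
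\begin{equation}\label{tss}
E\cap f_\bi(I)=f_\bi(E)\qquad\text{for all }\bi\in\Omega^*.
\end{equation}
Our main purpose is a simple proof of the following characterization.

\begin{main}[\cite{DKY}]\label{th1}
$E_\la$ is totally self-similar if and only if $\la=1-3^{-m}$ for some positive integer $m$.
\end{main}

The proof in \cite{DKY} follows the plan used in \cite{BMS} for the golden gaskets. It first shows that (\ref{tss}) is equivalent to four other conditions. It then bounds all nonzero sums $\sum d_i3^i$ with $d_i\in\Omega-\Omega$ away from zero, by a lexicographic minimality argument in the style of \cite{KLP}. We need neither step. It is enough to check (\ref{tss}) for single letters, and for the only difficult letter the error $\eta$ in (\ref{tss}) satisfies $\eta\le3^{-m}\eta$. The bound on the sums becomes a consequence. For the necessity we keep the pair of words $02^k$, $\la0^k$ used in \cite{DKY}.

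The smallest size of the sums just mentioned is an analogue of a quantity studied by Erd\H os, Jo\'o and Komornik \cite{EJK}. The \emph{spectrum} of $E_\la$ is
\[
l_\la:=\inf\{|y|:y\in Y,\ y\ne0\},\qquad
Y:=\Big\{\sum_{i=0}^{n-1}d_i3^i:\ d_i\in\Omega-\Omega,\ n\ge1\Big\}.
\]

\begin{main}[\cite{DKY}]\label{th2}\mbox{}
\begin{enumerate}
\item[\rm(i)] $l_\la=0$ if and only if $\la$ is irrational.
\item[\rm(ii)] If $E_\la$ is totally self-similar, then $l_\la=2/3$. Otherwise $l_\la\le\min\{\la,1/2\}$.
\item[\rm(iii)] For rational $\la$ a finite algorithm computes $l_\la$. If $\la=r3^n/q$ in lowest terms, with $r\in\{1,2\}$ and $n\ge0$, then $l_\la=r/q$.
\end{enumerate}
\end{main}

In \cite{DKY} part (i) is deduced from the solution of Furstenberg's conjecture in \cite{Hoc}, together with results of Zerner and Kenyon. We give a direct argument, modelled on the tiling and Fourier methods of Kenyon \cite{Ken} and Lagarias and Wang \cite{LW}. For (iii) we iterate multiplication by $3$ modulo $2$, an idea going back to \cite{RW}.

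Feng and Wang \cite{FW} began the study of all IFSs that generate a given self-similar set. For overlapping examples see \cite{YL,KY}, and for recent work on systems of three maps see \cite{Wang}. The next theorem determines the generating IFSs of $E_\la$.

\begin{main}[\cite{DKY}]\label{th3}
Let $E_\la$ be totally self-similar. Every non-constant affine map $g$ with $g(E_\la)\subseteq E_\la$ equals $f_\bi$ for some $\bi\in\Omega^*$.
\end{main}

Comparing lengths of holes is a standard device for such problems, used also in \cite{DKY,KY,Wang}. We apply it once, at the scale of $g$, to three neighbouring holes. This replaces the long case analysis of \cite{DKY} on the sign, the ratio and the translation part of $g$.

Finally, a \emph{coding} of $x$ is a sequence $c\in\Omega^\N$ with $x=\pi(c):=\sum_{i\ge1}c_i3^{-i}$. Let $\U^{(k)}$ be the set of points with exactly $k$ codings. Sets of this kind were studied in \cite{DJKL,DJKLX}, and our counting of codings is in the spirit of those papers.

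\begin{main}\label{th4}
Let $\la=1-3^{-m}$, and let $s$ and $t$ be the largest real solutions of
\[
3^{1+ms}=3^{(m+1)s}+1\qquad\text{and}\qquad 3^{1+mt}+3^{-mt}=3^{(m+1)t}+2 .
\]
Then $0<t<s<1$ and $\dim_HE_\la=\dim_H\U^{(2^{\aleph_0})}=s$. Moreover,
\begin{enumerate}
\item[\rm(i)] $\dim_H\U^{(k)}=t$ for every positive integer $k$;
\item[\rm(ii)] $\U^{(\aleph_0)}$ is countably infinite.
\end{enumerate}
\end{main}

This is Theorem 4 of \cite{DKY}, except that the term $3^{-mt}$ is missing in the arXiv version of that paper; see Remark \ref{correction}.

Theorems \ref{th1}--\ref{th4} are proved in Sections 2--5, in this order. No result of \cite{DKY} is assumed, and Sections 2 and 4 use no outside result at all.

\section{Total self-similarity of $E_\la$}

Throughout the paper put
\[
\delta:=1-\la,\qquad H:=I\setminus\bigcup_{d\in\Omega}f_d(I)=\Big(\frac{1+\la}{3},\frac23\Big).
\]
The interval $H$ misses $E$, and its endpoints $f_\la(1)$ and $f_2(0)$ lie in $E$. A \emph{hole} is a component of $I\setminus E$. The following two consequences of (\ref{tss}) appear in other forms in \cite{BMS,DKY}.

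\begin{lemma}\label{holes}
Let $E$ be totally self-similar. Then each $f_\bi(H)$ is a hole, and every interval that meets $I$ but not $E$ is contained in some $f_\bi(H)$.
\end{lemma}

\begin{proof}
By (\ref{tss}) we have $f_\bi(H)\cap E=f_\bi(H\cap E)=\emptyset$, and the endpoints of $f_\bi(H)$ lie in $E$. Let $x\in I\setminus E$. Since $E$ is closed and meets every $f_\bi(I)$, there is a word $\bi$ of maximal length with $x\in f_\bi(I)$. Then $x\in f_\bi(H)$. An interval that contains $x$ and misses $E$ cannot leave $f_\bi(H)$.
\end{proof}

\begin{lemma}\label{sep}
Let $E$ be totally self-similar. If $f_\bj(x)=f_\bi(x+\tau)$ for all $x$, where $0\le\tau<2/3$, then $\tau=0$.
\end{lemma}

\begin{proof}
The interval $H-\tau$ meets $I$. It misses $E$, because $f_\bj$ maps it onto the hole $f_\bi(H)$ and maps $E$ into $E$. It is as long as $H$, so it equals $H$ by Lemma \ref{holes}.
\end{proof}

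\begin{proof}[Proof of Theorem \ref{th1}]
For every $k\ge0$ we have $f_{2^k}(x)=1-3^{-k}+3^{-k}x$, and hence
\begin{equation}\label{pair}
f_{\la0^k}(x)=f_{02^k}(x+1-3^k\delta).
\end{equation}

\emph{Necessity.} Choose $k\ge0$ with $1/3<3^k\delta\le1$. By (\ref{pair}) and Lemma \ref{sep} we get $3^k\delta=1$. Thus $\la=1-3^{-k}$, and $k\ge1$ since $\la>0$.

\emph{Sufficiency.} Let $\delta=3^{-m}$, so that $f_{2^m}(x)=\la+\delta x$ and $f_{02^m}=f_{\la0^m}$. It is enough to prove (\ref{tss}) for the three letters $d\in\Omega$, because then, by induction on $|\bi|$,
\[
E\cap f_{d\bi}(I)=f_d(E)\cap f_{d\bi}(I)=f_d\big(E\cap f_\bi(I)\big)=f_{d\bi}(E).
\]

The interval $f_2(I)=[2/3,1]$ meets neither $f_0(I)$ nor $f_\la(I)$, which settles the letter $2$. Likewise $[0,1/9]$ meets neither $f_\la(I)$ nor $f_2(I)$, since $\la\ge2/3$. Put $K:=E\cap[0,1/3]$. Using the first observation $m$ times and the second $m-1$ times, we obtain
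\begin{equation}\label{ends}
E\cap[\la,1]=f_{2^m}(E),\qquad 3^{m-1}\big(E\cap[0,\delta]\big)\subseteq K.
\end{equation}

For the letter $0$ we must show that
\[
\eta:=\max_{x\in K}\dist(3x,E)
\]
vanishes. Let $x\in K$. If $x\in f_0(E)$, then $\dist(3x,E)=0$. Otherwise $3x=\la+y$ with $y\in E\cap[0,\delta]$. By (\ref{ends}) the point $z=3^{m-1}y$ lies in $K$, and $3x=f_{2^m}(3z)$. The map $f_{2^m}$ has ratio $\delta$ and sends $E$ into $E$, so
\[
\dist(3x,E)\le\delta\dist(3z,E)\le\delta\eta .
\]
Therefore $\eta\le\delta\eta$, that is, $\eta=0$.

For the letter $\la$, a point of $E\cap f_\la(I)$ lies in $f_\la(E)$ or in
\[
f_0\big(E\cap[\la,1]\big)=f_{02^m}(E)=f_{\la0^m}(E)\subseteq f_\la(E).\qedhere
\]
\end{proof}

\section{The spectrum}

The set $Y$ consists of the numbers $3^n(f_\bj(0)-f_\bi(0))$ with $\bi,\bj\in\Omega^n$ and $n\ge1$. It is symmetric, it contains $\la$, and it is closed under the maps $y\mapsto3y+d$ with $d\in\Omega-\Omega$.

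\begin{proof}[Proof of Theorem \ref{th2} (ii) and (iii)]
(ii) Clearly $l_\la\le\la$. Iterating $y\mapsto3y-2$ from $\la$ shows that $1-3^k\delta\in Y$ for all $k\ge0$. Choose $k$ with $1/3\le3^k\delta<1$, and put $\tau=1-3^k\delta\in(0,2/3]$. By Theorem \ref{th1}, $E$ is totally self-similar exactly when $\tau=2/3$. In that case Lemma \ref{sep} gives $l_\la=2/3$. Otherwise $\tau$ and $2-3\tau$ are positive elements of $Y$, and one of them is at most $1/2$.

(iii) Let $\la=p/q$ in lowest terms. Then $Y\subseteq\frac1q\mathbb Z$, and $Y\subseteq\frac2q\mathbb Z$ if $p$ is even. Consider the finite graph with vertex set $[-1,1]\cap\frac1q\mathbb Z$ and edges $y\to3y+d$, $d\in\Omega-\Omega$. Since $|y|>1$ implies $|3y+d|>1$, the vertices reachable from $0$ are exactly the points of $Y\cap[-1,1]$. The least positive one is $l_\la$.

Now let $p=r3^n$ with $r\in\{1,2\}$. We have seen that $l_\la\ge r/q$, so it remains to show that $r/q\in Y$. This is clear if $n=0$. Otherwise $3\nmid 2q$, and there is $N\ge0$ with $3^{N+n}\equiv1\pmod{2q}$. Every vertex has an outgoing edge with $d\in\{0,\pm2\}$. Following $N$ such edges from $\la$ we reach a point of $Y\cap[-1,1]$ congruent to $3^N\la$, and hence to $r/q$, modulo $2$. As $0<r/q<1$, this point is $r/q$.
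\end{proof}

For (i) we use Wiener's theorem \cite{Wie}: \emph{if the Fourier transform of $h\in L^1(\mathbb R)$ has no real zero, and $w\in L^\infty(\mathbb R)$ satisfies $h*w=0$, then $w=0$ almost everywhere.}

\begin{proof}[Proof of Theorem \ref{th2} (i)]
We showed above that $l_{p/q}\ge1/q$. Let $\la$ be irrational, and suppose that $l:=l_\la>0$. Put $X_n=\{\sum_{i<n}d_i3^i:d_i\in\Omega\}$. Each such sum has the form $a\la+2b$, where the ternary digits of the integers $a$ and $b$ record the positions of $\la$ and $2$. So $X_n$ has $3^n$ distinct points, at mutual distances at least $l$.

Let $S=\sum_{j\ge1}D_j3^{-j}$, where the $D_j$ are independent and uniform on $\Omega$. Then $3^nS$ is the sum of a uniform point of $X_n$ and an independent copy of $S$. Since $S\in I$, each interval of length $3^{-n}$ contains $S$ with probability at most $(1+2/l)3^{-n}$. Hence $S$ has a bounded density $h$, supported in $I$, and
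\begin{equation}\label{refine}
h(3^{-n}y)=\sum_{x\in X_n}h(y-x)\qquad\text{for almost every }y.
\end{equation}
The Fourier transform of $h$ is
\[
\widehat h(\xi)=\prod_{j\ge1}\frac{1+e^{-2\pi i\la\xi/3^j}+e^{-2\pi i\,2\xi/3^j}}{3}.
\]
A factor vanishes only if both exponentials are primitive cube roots of unity, which would make $\la$ rational. For fixed $\xi$ the $j$-th factor is $1+O(3^{-j})$. So $\widehat h$ has no real zero.

Take a Lebesgue point $y_0$ of $h$ with $h(y_0)>0$, and put
\[
\varphi(y)=\max\{0,\,l/3-|y|\},\qquad w_n(y)=\sum_{x\in X_n}\varphi(y+3^ny_0-x).
\]
The summands have disjoint supports of length $2l/3$. Thus the $w_n$ are uniformly bounded and $1$-Lipschitz, and each has a zero in $[0,l]$. A subsequence converges locally uniformly to a bounded continuous function $w$, which also has a zero. By (\ref{refine}), for every $y$,
\[
(h*w_n)(y)=\int\varphi(z)\,h\big(y_0+3^{-n}(y-z)\big)\,dz\ \longrightarrow\ \kappa:=h(y_0)\int\varphi>0 .
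\]
Therefore $h*(w-\kappa)=0$. Wiener's theorem gives $w\equiv\kappa$, a contradiction.
\end{proof}

\section{Generating IFSs}

Let $E$ be totally self-similar, and let $L=\delta/3$ be the length of $H$. Theorem \ref{th1} gives $L\le1/9$. The distances $D_d:=\dist(H,f_d(H))$ are
\begin{equation}\label{dists}
D_\la=\frac19\ <\ D_2=\frac{1+\la}{9}\ <\ D_0=\frac{1+3\la}{9}.
\end{equation}

\begin{lemma}\label{rigid}
Let $u(x)=\nu x+b$ with $1\le|\nu|<3$. If $u(I)$ meets $H$ and $u(E)\cap I\subseteq E$, then $u$ is the identity.
\end{lemma}

\begin{proof}
If a hole $G$ meets $u(I)$, then $u^{-1}(G)$ meets $I$ but not $E$. By Lemma \ref{holes}, $G$ is contained in some interval $u(f_\bj(H))$, whose length is less than $3^{1-|\bj|}L$. For $G=H$ this forces
\[
H\subseteq u(H).
\]
Both components of $I\setminus H$ have length at least $1/3$, so $u(I)$ extends at least $1/3$ beyond each end of $H$. By (\ref{dists}) it meets $f_d(H)$ for $d\in\{\la,2\}$. This hole has length $L/3$, so either $f_d(H)\subseteq u(H)$, or $f_d(H)\subseteq u(f_e(H))$ for some letter $e$. In the second case
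\begin{equation}\label{compare}
|\nu|D_e=\dist\big(u(H),u(f_e(H))\big)\le D_d .
\end{equation}

Take $d=2$. The convex hull of $H\cup f_2(H)$ has length $L+2/9\ge3L$, so it does not fit in $u(H)$. Hence (\ref{compare}) holds, and $|\nu|\le D_2/D_\la<2$.

Now take $d=\la$. The convex hull of $H\cup f_\la(H)$ is longer than $L+1/9\ge2L$, so it does not fit in $u(H)$ either. This time (\ref{compare}) forces $|\nu|=1$ and $e=\la$. Thus $u$ maps each of $H$ and $f_\la(H)$ onto itself. It fixes their two midpoints, so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Write $g(I)=[p,p+\ell]\subseteq I$, and choose $n\ge0$ with $3^{-n}\le\ell<3^{1-n}$. No hole $f_\bj(H)$ with $|\bj|<n$ meets $g(I)$. Indeed, its preimage under $g$ would be an interval longer than $H$ that meets $I$ but not $E$, contrary to Lemma \ref{holes}. Hence $g(I)$ is covered by the intervals $f_\bi(I)$ with $|\bi|=n$.

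Fix $x_0\in H$, and choose $\bi\in\Omega^n$ such that $f_\bi(I)$ contains the point $p+(1-x_0)3^{-n}$ of $g(I)$. Then
\[
f_\bi(x_0)\in[p,p+3^{-n}]\subseteq g(I).
\]
Put $u=f_\bi^{-1}\circ g$. Its slope has modulus $3^n\ell\in[1,3)$, and $x_0\in u(I)\cap H$. Moreover $u(E)\cap I\subseteq E$ by (\ref{tss}). Lemma \ref{rigid} gives $g=f_\bi$.
\end{proof}

\section{Unique and multiple codings, and closing remarks}

Let $\la=1-3^{-m}$. The blocks $B=02^m$ and $B'=\la0^m$ define the same map. Let $\Sigma_1$ be the set of sequences avoiding $B$, and $\Sigma_2$ the set of sequences avoiding both $B$ and $B'$. Write $\U=\U^{(1)}$, and let $C$ be the countable set $\{f_\bi(1):\bi\in\Omega^*\}$. The two observations behind (\ref{ends}) show that
\begin{equation}\label{forced}
\begin{gathered}
\text{every coding of a point of $[\la,1]$ begins with $2^m$,}\\
\text{every coding of a point of $[0,\delta]$ begins with $0^{m-1}$.}
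\end{gathered}
\end{equation}

\begin{lemma}\label{unique}
$\pi(\Sigma_1)=E$ and $\pi(\Sigma_2)\setminus C\subseteq\U\subseteq\pi(\Sigma_2)$.
\end{lemma}

\begin{proof}
Exchanging $B$ and $B'$ turns one coding of a point into another. So the lexicographically largest coding of a point lies in $\Sigma_1$, and a unique coding lies in $\Sigma_2$.

Suppose that $c\in\Sigma_2$ and that $x=\pi(c)$ has a second coding. We show that $x\in C$. Since $f_\bi(C)\subseteq C$, we may delete the common prefix and assume that the first digits differ. Then $x\in[\la/3,1/3]$. If $c_1=0$, then $c$ begins with $B$ by (\ref{forced}), which is excluded. So $c_1=\la$. By (\ref{forced}) this digit is followed by $0^{m-1}$ and then by a coding of a point at most $1/3$. That coding cannot begin with $2$, nor with $0$, since $c$ avoids $B'$. So it again begins with $\la$. Repeating the argument gives $c=(\la0^{m-1})^\infty$, whence $x=1/3=f_0(1)$.
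\end{proof}

Give $\Omega^\N$ the metric $3^{-n}$, where $n$ is the length of the longest common prefix. We use Furstenberg's formula \cite[Proposition III.1]{Fur}: \emph{a nonempty closed shift-invariant subset of $\Omega^\N$, with $N_n$ words of length $n$, has Hausdorff dimension $\lim_n\log N_n/(n\log3)$.}

\begin{lemma}\label{dims}
$\dim_HE=s$, $\dim_H\U=t$ and $0<t<s<1$.
\end{lemma}

\begin{proof}
Distinct words of the same length that avoid $B$ define distinct maps. Otherwise, cancelling a common prefix would give $f_{0\bi}=f_{\la\bj}$ with $0\bi$ avoiding $B$. Then $f_\bi(0)\ge\la$, so $\bi$ begins with $2^m$ by (\ref{forced}), a contradiction. By Lemma \ref{sep}, an interval of length $3^{-n}$ therefore meets $f_\bi(I)$ for at most four words $\bi\in\Omega^n$ avoiding $B$. Since $\pi$ is also Lipschitz, it preserves the Hausdorff dimension of subsets of $\Sigma_1$.

Let $a_n$ count the words of length $n$ avoiding $B$, and $b_n$ those avoiding both blocks. Put $a_n=b_n=0$ for $n<0$. Such words extend by $\la^\infty$ to elements of $\Sigma_1$ and $\Sigma_2$ respectively. Prefixing a letter to an allowed word, and discarding the results that begin with a forbidden block, we get for $n\ge1$
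\[
a_n=3a_{n-1}-a_{n-m-1},\qquad
b_n=3b_{n-1}-b_{n-m-1}-(b_{n-m-1}-b_{n-2m-1}).
\]
The bracket counts the words $\la0^m\bi$ with $0^m\bi$ allowed; this means that $\bi$ is allowed and does not begin with $2^m$. Hence $\sum a_nz^n=1/P(z)$ and $\sum b_nz^n=1/Q(z)$, where
\[
P(z)=1-3z+z^{m+1},\qquad Q(z)=1-3z+2z^{m+1}-z^{2m+1}.
\]
The coefficients are nonnegative, so the radii of convergence are the smallest positive zeros of $P$ and $Q$. These are $3^{-s}$ and $3^{-t}$. Furstenberg's formula and Lemma \ref{unique} give the two dimensions. Finally, $P>0$ on $[0,1/3]$, $Q>P$ on $(0,1)$ and $P(1)=Q(1)=-1$. So $1/3<3^{-s}<3^{-t}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $x\in E$ lie neither in $C$ nor in $\U^{(2^{\aleph_0})}$. A coding of $x$ contains $B$ and $B'$ only finitely often, since infinitely many disjoint occurrences could be exchanged independently. So it has a tail in $\Sigma_2$, and by Lemma \ref{unique} this tail codes a point of $\U$. Thus $x\in\bigcup_\bi f_\bi(\U)$. Also, each coding of $x$ is isolated in the compact set $\pi^{-1}(x)$, so $x$ has finitely many codings. It follows that
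\[
\dim_H\big(E\setminus\U^{(2^{\aleph_0})}\big)\le t\qquad\text{and}\qquad\U^{(\aleph_0)}\subseteq C .
\]
As $t<s$, we obtain $\dim_H\U^{(2^{\aleph_0})}=s$, and also the upper bound in (i).

Let $N(x)$ be the number of codings of $x$. Separating the first digits $0$ and $\la$ and using (\ref{forced}), we find
\[
N(f_{02^m}(y))=N(y)+N(f_0(y))\qquad(y\in E).
\]
For $y\in\U\cap[0,\la)$ we have $N(f_0(y))=1$, and $N(f_{2^j}(y))=1$ for all $j$. Induction on $k$ gives
\[
f_{02^{m(k-1)}}\big(\U\cap[0,\la)\big)\subseteq\U^{(k)}.
\]
Every point of $\U$ other than $1$ has the form $f_{2^j}(y)$ with $y\in\U$ and $y\le(1+\la)/3<\la$. So $\U\cap[0,\la)$ has dimension $t$, and (i) follows.

By (\ref{forced}), a coding of $1/3$ is either $02^\infty$, or $\la0^{m-1}$ followed by a coding of $1/3$. The codings of $1/3$ are therefore $(\la0^{m-1})^j02^\infty$, $j\ge0$, and $(\la0^{m-1})^\infty$. For $n\ge1$ the codings of $3^{-n}$ are these sequences preceded by $0^{n-1}$. Hence $\U^{(\aleph_0)}$ is infinite, which proves (ii).
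\end{proof}

\begin{remark}\label{correction}
The equation for $t$ in the arXiv version of \cite{DKY} is $3^{1+mt}=3^{(m+1)t}+2$. It overlooks that the two forbidden blocks overlap in the word $\la0^m2^m$. For $m=1$ it would give $3^t=2$. In fact $b_n=1,3,7,16,37,\ldots$, and $3^t=2.3247\ldots$ is the real root of $x^3-3x^2+2x-1$. The same constant occurs in \cite{DJKL} for the digit set $\{0,1,q\}$.
\end{remark}

\begin{remark}
Question 1 of \cite{DKY} concerns the system $\{\rho x,\ \rho(x+\la),\ \rho x+1-\rho\}$ with $0<\rho,\la<1$ and $\rho(2+\la)<1$. Section 2 applies to it after replacing $1/3$, $2/3$ and $1/9$ by $\rho$, $1-\rho$ and $\rho^2$. The inequality $\rho^2<\rho\la$ needed for (\ref{ends}) holds because $1-\rho^m\ge1-\rho>\rho$. So the attractor is totally self-similar if and only if $\la=1-\rho^m$ for some positive integer $m$. Our arguments do not settle Question 3 of \cite{DKY}, which asks for a description of $\{l_\la:0<\la<1\}$.
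\end{remark}

\begin{thebibliography}{99}

\bibitem{BMS} D. Broomhead, J. Montaldi and N. Sidorov, Golden gaskets: variations on the Sierpi\'nski sieve, \emph{Nonlinearity} 17 (2004), 1455--1480.

\bibitem{DJKL} K. Dajani, K. Jiang, D. Kong and W. Li, Multiple expansions of real numbers with digits set $\{0,1,q\}$, arXiv:1508.06138.

\bibitem{DJKLX} K. Dajani, K. Jiang, D. Kong, W. Li and L. Xi, Multiple codings of self-similar sets with overlaps, \emph{Adv. in Appl. Math.} 124 (2021), 102146.

\bibitem{DKY} K. Dajani, D. Kong and Y. Yao, On the structure of $\la$-Cantor set with overlaps, arXiv:1810.08324.

\bibitem{EJK} P. Erd\H os, I. Jo\'o and V. Komornik, Characterization of the unique expansions $1=\sum q^{-n_i}$ and related problems, \emph{Bull. Soc. Math. France} 118 (1990), 377--390.

\bibitem{FW} D.-J. Feng and Y. Wang, On the structures of generating iterated function systems of Cantor sets, \emph{Adv. Math.} 222 (2009), 1964--1981.

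\bibitem{Fur} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} 1 (1967), 1--49.

\bibitem{Hoc} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.

\bibitem{Ken} R. Kenyon, Projecting the one-dimensional Sierpinski gasket, \emph{Israel J. Math.} 97 (1997), 221--238.

\bibitem{KLP} V. Komornik, P. Loreti and M. Pedicini, An approximation property of Pisot numbers, \emph{J. Number Theory} 80 (2000), 218--237.

\bibitem{KY} D. Kong and Y. Yao, On a kind of self-similar sets with complete overlaps, \emph{Acta Math. Hungar.} 163 (2021), 601--622.

\bibitem{LW} J. C. Lagarias and Y. Wang, Tiling the line with translates of one tile, \emph{Invent. Math.} 124 (1996), 341--365.

\bibitem{RW} H. Rao and Z.-Y. Wen, A class of self-similar fractals with overlap structure, \emph{Adv. in Appl. Math.} 20 (1998), 50--72.

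\bibitem{Wang} Z. Wang, Self-embeddings of homogeneous self-similar sets generated by three maps, arXiv:2509.18202.

\bibitem{Wie} N. Wiener, Tauberian theorems, \emph{Ann. of Math.} 33 (1932), 1--100.

\bibitem{YL} Y. Yao and W. Li, Generating iterated function systems for a class of self-similar sets with complete overlap, \emph{Publ. Math. Debrecen} 87 (2015).

\end{thebibliography}
\end{document}
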